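\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{coro}{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof.}~}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the Gaussian mass inequality\\
for extremal unimodular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian mass of a unimodular lattice of rank $n$ is conjectured
never to exceed that of $\Z^n$. Shi, Dai and Sol\'e recently proved the
strict inequality for extremal lattices, using shadow theory for Type~I
and the zeros of modular forms for Type~II. We give a one-page proof that
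covers both types at once. Differentiating the Poisson summation formula
bounds the mass of an extremal lattice at the symmetry point by $23$,
whatever the rank. A first-order differential inequality then gives the
comparison with $\Z^n$ at every scale. Neither modular forms nor shadows
are needed.
\end{abstract}

\noindent
{\bf Math Sc. Classification (2020):} 11H06, 11H31, 11F27

\section{Introduction}

A lattice $L\subseteq\R^n$ has theta series
\[
\Theta_L(q)=\sum_{x\in L}q^{(x,x)},\qquad 0<q<1,
\]
and the value of this series at $q=e^{-\pi t}$ is called the Gaussian mass
of $L$ at $t>0$. For $\Z^n$ the series is $\vartheta_3(q)^n$, where
$\vartheta_3(q)=\sum_{m\in\Z}q^{m^2}$. Regev and
Stephens-Davidowitz~\cite{RSD} raised the question whether
\begin{equation}\label{eq:conj}
\Theta_L(q)\le\vartheta_3(q)^n,\qquad 0<q<1,
\end{equation}
holds for all stable lattices. The unimodular case is Conjecture~1 of
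Bollauf and Lin~\cite{BL}. It is also of interest in wiretap coding, where
the ratio $\vartheta_3^n/\Theta_L$ is known as the secrecy function and its
supremum as the secrecy gain~\cite{BS}. This ratio was studied for the known
extremal even lattices by Ernvall-Hyt\"onen~\cite{EH}, and for extremal odd
lattices of small rank by Lin and Oggier~\cite{LO}.

Kominers~\cite{K} established \eqref{eq:conj} for all unimodular lattices of
rank at most $32$ and for the even ones of rank $40$. Shi, Dai and
Sol\'e~\cite{SDS} then obtained the strict inequality for extremal lattices
of arbitrary rank. Their main theorem \cite[Theorem~5]{SDS} concerns
Type~I. Its proof writes $\Theta_L/\vartheta_3^n$ as a polynomial in a
modular function, controls the low-order terms by a hypergeometric identity
and a Bernstein expansion, controls the others by inverting the theta series
of the shadow, and ends with explicit polynomial certificates. For Type~II
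\cite[Theorem~3]{SDS} they give a different proof, which rests on a theorem
of Duke and Jenkins about the zeros of modular forms.

Here we derive both theorems from Poisson summation and, in rank below $24$,
the classical count of roots. The argument has two steps.
\begin{itemize}
\item At $q_0=e^{-\pi}$, the mean of $(x,x)$ under the Gaussian weights is
exactly $n/(4\pi)$. An extremal lattice has minimum greater than $n/12$.
Since $12<4\pi$, the origin must carry a fixed proportion of the mass, and
$\Theta_L(q_0)<23$.
\item When $\Theta_L(q_0)$ is small in terms of the minimum, the function
$q^{-1}\log\Theta_L(q)$ is nondecreasing on $(0,q_0]$. This reduces
\eqref{eq:conj} to a numerical comparison that involves neither $L$ nor $n$.
\end{itemize}

The idea of the first step is not new. Gaussian moment estimates by Poisson
summation go back to Banaszczyk~\cite{Ban}, and Bost
\cite[Sections~3.1--3.2]{Bost} uses them to bound $\Theta_L(q_0)$ for any
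lattice of minimum greater than $n/(2\pi)$. Differentiating the functional
equation at its fixed point is also the basic device of the modular
bootstrap; see \cite{Hel} and, for isodual lattices,
\cite[Section~4.1]{HMR}. Our contribution is to observe that the self-dual
threshold $n/(4\pi)$ lies below the extremal minimum in every rank, and to
supply the second step.

Section~\ref{sec:prelim} fixes the terminology and states the two classical
facts that we quote. The proof occupies Section~\ref{sec:extremal}, and
Section~\ref{sec:conclusion} contains closing comments.

\section{Preliminaries}\label{sec:prelim}

Throughout, $L\subseteq\R^n$ is a lattice of rank $n\ge1$ that is
\emph{unimodular}, meaning $L=L^*$. In particular its norms $(x,x)$ are
integers. It has Type~II if all norms are even, and Type~I if not. We write
$\mu=\min(L)$ for the least norm of a nonzero vector, $N_2$ for the number of
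vectors of norm $2$, and $q_0=e^{-\pi}$.

\begin{defi}
Following Rains and Sloane~\cite{RS}, $L$ is \emph{extremal} if $n\ne23$ and
$\mu=2\lfloor n/24\rfloor+2$, or if $n=23$ and $\mu=3$.
\end{defi}

The first fact is Poisson summation for the Gaussian
\cite[Chap.~4, Eq.~(19)]{SPLAG}. For a unimodular lattice it reads
\begin{equation}\label{eq:poisson}
\Theta_L(e^{-\pi/t})=t^{n/2}\,\Theta_L(e^{-\pi t}),\qquad t>0.
\end{equation}
It applies to $\Z^n$ as well, so the ratio $\Theta_L/\vartheta_3^n$ takes the
same value at $e^{-\pi t}$ and at $e^{-\pi/t}$. This is the symmetry noted
in~\cite{BS}.

The second fact is Witt's theorem \cite[Chap.~4]{SPLAG}. The vectors of norm
$2$ in an integral lattice form an orthogonal union of root systems $A_r$,
$D_r$, $E_6$, $E_7$, $E_8$, which have $r(r+1)$, $2r(r-1)$, $72$, $126$,
$240$ elements respectively. A component of rank $r\le23$ thus has at most
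$44r$ elements, and so
\begin{equation}\label{eq:roots}
N_2\le44\cdot23\qquad\text{if }n\le23.
\end{equation}
Root counts serve the same purpose in \cite[Lemma~3.2]{K} and
\cite[Section~6]{SDS}.

The numerical values needed are $3.14<\pi<3.15$, $e^3>20$ and
$23<e^\pi<23.2$. They give
\begin{equation}\label{eq:numbers}
q_0<\frac1{23},\qquad \frac3\pi<\frac{22}{23},\qquad
\frac{23}{4\pi}<\frac{e^\pi}{4\pi}<1.85.
\end{equation}

\section{Extremal lattices of Types I and II}\label{sec:extremal}

\subsection{Statement}

\begin{thm}\label{thm:main}
If $L$ is a unimodular lattice of rank $n\ge1$, of either type, with
$\min(L)\ge2\lfloor n/24\rfloor+2$, then
\[
\Theta_L(q)<\vartheta_3(q)^n\qquad\text{for all }0<q<1.
\]
\end{thm}

Every extremal lattice satisfies the hypothesis, including the one of rank
$23$ and minimum $3$. Hence Theorem~\ref{thm:main} contains Theorems~3 and~5
of~\cite{SDS}.

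\subsection{The mean norm}

The mean norm of $L$ under the Gaussian weights is
\[
M(q)=\frac{q\,\Theta_L'(q)}{\Theta_L(q)}
=\frac1{\Theta_L(q)}\sum_{x\in L}(x,x)\,q^{(x,x)}.
\]

\begin{lem}\label{lem:mean}
We have
\[
M(q_0)=\frac n{4\pi},\qquad\text{and}\qquad
M(q)\ge\mu\Bigl(1-\frac1{\Theta_L(q)}\Bigr)\quad\text{for }0<q<1.
\]
\end{lem}

\begin{proof}
The logarithmic derivative of \eqref{eq:poisson} at $t=1$ is
$\pi M(q_0)=n/2-\pi M(q_0)$, which gives the identity. The inequality holds
because the nonzero vectors have norm at least $\mu$ and total weight
$\Theta_L(q)-1$.
\end{proof}

\subsection{From the symmetry point to every scale}

\begin{lem}\label{lem:criterion}
Suppose that some $b>0$ satisfies
\[
\Theta_L(q_0)\le e^{b}\qquad\text{and}\qquad b\le\mu(1-e^{-b}).
\]
Then $\Theta_L(q)<\vartheta_3(q)^n$ for all $0<q<1$.
\end{lem}

\begin{proof}
By the symmetry of $\Theta_L/\vartheta_3^n$, it suffices to treat
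$0<q\le q_0$. On this interval the increasing function
$h(q)=\log\Theta_L(q)$ has values in $[0,b]$. The concave function
$y\mapsto\mu(1-e^{-y})-y$ is nonnegative at $0$ and at $b$, hence on all of
$[0,b]$. Together with Lemma~\ref{lem:mean}, this gives
\[
h(q)\le\mu\bigl(1-e^{-h(q)}\bigr)\le M(q)=q\,h'(q).
\]
Thus $h(q)/q$ is nondecreasing on $(0,q_0]$, and $h(q_0)\le M(q_0)$.
By Lemma~\ref{lem:mean} and \eqref{eq:numbers},
\[
\frac{\log\Theta_L(q)}{q}\le\frac{h(q_0)}{q_0}\le\frac{M(q_0)}{q_0}
=\frac{n\,e^{\pi}}{4\pi}<1.85\,n.
\]
On the other hand, $\log(1+2q)\ge2q-2q^2$ and $q<1/20$, so
\[
\frac{\log\vartheta_3(q)^n}{q}\ge\frac{n\log(1+2q)}{q}\ge2(1-q)\,n>1.9\,n.
\]
The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We only have to find a number $b$ as in Lemma~\ref{lem:criterion}.

Let $n\ge24$. Then $\mu\ge4$ and $n<24(\lfloor n/24\rfloor+1)\le12\mu$.
Lemma~\ref{lem:mean} gives
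\[
1-\frac1{\Theta_L(q_0)}\le\frac n{4\pi\mu}<\frac3\pi<\frac{22}{23},
\]
so $\Theta_L(q_0)<23<e^\pi$. We may take $b=\pi$, since
$\mu(1-e^{-\pi})>4\cdot\frac{22}{23}>\pi$.

Let $n\le23$. Then $\mu\ge2$, so the only vectors of norm less than $3$ are
the origin and those of norm $2$. By Lemma~\ref{lem:mean}, \eqref{eq:roots}
and \eqref{eq:numbers},
\[
\Bigl(3-\frac n{4\pi}\Bigr)\Theta_L(q_0)
=\sum_{x\in L}\bigl(3-(x,x)\bigr)q_0^{(x,x)}
\le3+N_2q_0^2<3+\frac{44}{23}<5.
\]
As $n/(4\pi)<1.85$, we get $\Theta_L(q_0)<5/1.15<4.4<e^{3/2}$. We may take
$b=3/2$, since $\mu(1-e^{-3/2})>2(1-\frac14)=\frac32$. \hfill$\Box$

\subsection{Two consequences}

Lemma~\ref{lem:criterion} also applies to some lattices that are not
extremal.

\begin{coro}\label{coro:min}
Put $a=n/(4\pi)$. If $L$ is unimodular of rank $n$ and
$\min(L)\ge a/(1-e^{-a})$, then $\Theta_L(q)<\vartheta_3(q)^n$ for all
$0<q<1$.
\end{coro}

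\begin{proof}
By Lemma~\ref{lem:mean}, $1-1/\Theta_L(q_0)\le a/\mu\le1-e^{-a}$. Hence
$\Theta_L(q_0)\le e^a$, and Lemma~\ref{lem:criterion} applies with $b=a$.
\end{proof}

\begin{rem}
\normalfont
The corollary covers minimum $2$, $3$, $4$, $5$ in ranks up to $20$, $35$,
$49$, $62$ respectively. Among extremal lattices, the root count
\eqref{eq:roots} is therefore needed only in ranks $21$ and $22$.
\end{rem}

\begin{coro}
The secrecy gain of an extremal unimodular lattice of rank $n$ exceeds
$(1.086)^n/23$.
\end{coro}

\begin{proof}
Both cases of the proof of Theorem~\ref{thm:main} give $\Theta_L(q_0)<23$,
while $\vartheta_3(q_0)>1+2/23.2>1.086$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For extremal lattices of both types, the strict form of \eqref{eq:conj}
follows from the size of the minimum and the functional equation, with the
help of a root count in small rank. The averaged and higher-genus
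inequalities of \cite{SDS} are separate results and are not treated here. Our
method requires a minimum greater than about $n/(4\pi)$, so it does not
settle \eqref{eq:conj} for unimodular lattices of large rank that have short
vectors.

\begin{thebibliography}{99}

\bibitem{Ban} W. Banaszczyk, New bounds in some transference theorems in the
geometry of numbers, \emph{Math. Ann.} 296 (1993), 625--635.

\bibitem{BS} J.-C. Belfiore and P. Sol\'e, Unimodular lattices for the
Gaussian wiretap channel, arXiv:1007.0449.

\bibitem{BL} M. F. Bollauf and H.-Y. Lin, On the maximum flatness factor over
unimodular lattices, arXiv:2403.16932.

\bibitem{Bost} J.-B. Bost, Theta invariants of Euclidean lattices and
infinite-dimensional Hermitian vector bundles over arithmetic curves,
arXiv:1512.08946.

\bibitem{SPLAG} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings,
Lattices and Groups}, 3rd ed., Springer, 1999.

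\bibitem{EH} A.-M. Ernvall-Hyt\"onen, On a conjecture by Belfiore and Sol\'e
on some lattices, arXiv:1104.3739.

\bibitem{HMR} T. Hartman, D. Maz\'a\v{c} and L. Rastelli, Sphere packing and
quantum gravity, arXiv:1905.01319.

\bibitem{Hel} S. Hellerman, A universal inequality for CFT and quantum
gravity, \emph{J. High Energy Phys.} 08 (2011), 130.

\bibitem{K} S. D. Kominers, A sharp reverse Minkowski inequality for the
Gaussian mass of integral unimodular lattices through rank $32$,
arXiv:2606.01347.

\bibitem{LO} F. Lin and F. Oggier, A classification of unimodular lattice
wiretap codes in small dimensions, arXiv:1201.3688.

\bibitem{RS} E. M. Rains and N. J. A. Sloane, The shadow theory of modular
and unimodular lattices, \emph{J. Number Theory} 73 (1998), 359--389.

\bibitem{RSD} O. Regev and N. Stephens-Davidowitz, A reverse Minkowski
theorem, \emph{Ann. of Math.} 199 (2024), 1--49.

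\bibitem{SDS} M. Shi, X. Dai and P. Sol\'e, Gaussian mass inequalities for
lattices, arXiv:2611.19749.

\end{thebibliography}
\end{document}
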